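\documentclass[aps,prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Space anisotropy of arbitrary strength at $m$-axial Lifshitz points:
second-order exponents and global renormalization-group flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion in $\epsilon=4+\frac m2-d$ for $(m,d,n)$-Lifshitz points is extended from the rotationally invariant fourth-order gradient term to an arbitrary positive quartic form. Such space anisotropy is generic for crystals with $m\ge2$, but has so far been treated only to first order in its strength. We obtain the two-loop flow of the quartic form, and the $\epsilon^2$ terms of the effective exponents $\eta_{l2}$, $\eta_{l4}$, and $\beta_q$, without expanding in the anisotropy. The direction of the flow is then derived from a positivity property of the angular harmonics of the free propagator. For $m=2$ the result covers every positive quartic form: the isotropic fixed point is the only nontrivial one at any order in $\epsilon$, and every anisotropic two-loop trajectory reaches the stability boundary at a finite scale. This proves the biaxial case of a conjecture of Diehl, Shpot, and Zia [Phys.\ Rev.\ B {\bf 68}, 224415 (2003)]. For $m=3,\ldots,7$ the same conclusions are established for cubic anisotropies of any strength that favor modulation along the axes.
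\end{abstract}

\maketitle

\section{Introduction}

At an $m$-axial Lifshitz point \cite{HLS75,Sel92} the square-gradient term of the free energy vanishes for $m$ of the $d$ directions of space. The inverse susceptibility of Landau theory then reads $p^2+P(\mathbf q)$, where $\mathbf q\in\mathbb R^m$ and $\mathbf p\in\mathbb R^{d-m}$ are the parallel and perpendicular parts of the wave vector, and $P$ is a positive quartic form. If $m=1$, this form is $\sigma q^4$. If $m\ge2$, it contains dimensionless parameters that no change of coordinates can remove. These are marginal, and the critical behavior depends on how they flow.

Calculations of critical exponents have been based on the isotropic choice $P=\sigma q^4$. For this model, Sak and Grest \cite{SG78} and Mergulh\~ao and Carneiro \cite{MC99} treated $m=2$ and $m=6$ to second order in
\begin{equation}
\epsilon=4+\frac m2-d .
\end{equation}
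Diehl and Shpot \cite{DS00} determined the correlation exponents $\eta_{l2}$, $\eta_{l4}$ and the wave-vector exponent $\beta_q$ to this order for general $m$, and subsequently the remaining exponents \cite{SD01}. The same model has been studied by the $1/n$ expansion \cite{SPD05} and by the nonperturbative renormalization group (RG) \cite{EKM12,ZHCJ21}.

Space anisotropy was taken up by Diehl, Shpot, and Zia \cite{DSZ03}. They set up the renormalization for general $P$ and computed the effect of a cubic anisotropy to first order in its strength. It turned out to be relevant at order $\epsilon^2$, so the exponents of Ref.~\cite{DS00} do not give the asymptotic behavior of a crystal with such an anisotropy. A linear analysis cannot tell what replaces them. On the basis of preliminary studies, these authors suggested that no other fixed point exists and that the flow runs toward forms $P$ that are no longer positive. They left the question open (see also Ref.~\cite{Die02}), and to our knowledge it has remained so.

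Our aim is to remove the isotropy assumption from the results of Ref.~\cite{DS00} and to answer this question. We find the following.
\begin{enumerate}
\item[(i)] The two-loop flow of an arbitrary positive $P$ is given by Eq.~(\ref{flowP}). The effective exponents for cubic anisotropy of any strength are given by Eq.~(\ref{exps}).
\item[(ii)] For $m=2$ the anisotropy grows along every trajectory on which it is nonzero. The isotropic fixed point is the only nontrivial fixed point of the $\epsilon$ expansion, and it is unstable. Under the two-loop flow, $P$ loses its positivity at a finite scale. No lattice symmetry is assumed here.
\item[(iii)] For $m=3,\ldots,7$ the same holds among the cubic forms whose minima on the unit sphere lie on the coordinate axes.
\end{enumerate}
Statement (ii) covers the only multiaxial case with $m<d$ in three dimensions. For $m\ge3$ and the opposite sign of the cubic anisotropy our results are partial; they are described in Sec.~\ref{sec:RG}.

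We use the position-space method of Ref.~\cite{DS00}. The difficulty is that the flow is governed by fourth moments of the cube of a scaling function which is not elementary and need not be positive. We show that its \emph{angular harmonics} in a suitable plane are positive. This property survives multiplication and fixes the signs of the required moments.

The next section introduces the model and the normal forms of $P$. In Sec.~\ref{sec:Pert} the pole terms are computed and their signs are determined. Section~\ref{sec:RG} deals with the flow and the exponents, and Sec.~\ref{sec:Concl} with their interpretation. Two appendices contain explicit formulas for $m=2$ and the estimates needed at strong anisotropy.

\section{The Anisotropic Model and its Renormalization}\label{sec:Model}

We study an $n$-component field with the Hamiltonian
\begin{equation}
\mathcal H=\frac12\int d^dx\,\Big\{\rho_0(\nabla_\parallel\boldsymbol\phi)^2
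+\boldsymbol\phi\cdot P_0(\nabla_\parallel)\boldsymbol\phi
+(\nabla_\perp\boldsymbol\phi)^2+\tau_0\boldsymbol\phi^2
+\frac{u_0}{12}|\boldsymbol\phi|^4\Big\}.
\end{equation}
Here $P_0$ is a homogeneous quartic polynomial with $P_0(\mathbf q)>0$ for $\mathbf q\ne\mathbf0$. The integer $m$, with $2\le m\le7$, is kept fixed, and the theory is continued in $D=d-m$. If the symmetry is low, $\rho_0$ is a matrix, all of whose elements must be tuned to reach the Lifshitz point. This does not affect the flow of $P$.

As in Ref.~\cite{DSZ03}, power counting shows that the ultraviolet poles are absorbed by writing
\begin{equation}\label{repar}
\boldsymbol\phi=Z_\phi^{1/2}\boldsymbol\phi_{\rm ren},\qquad
Z_\phi P_0=P+\delta P,\qquad
Z_\phi(\rho_0-\rho_{0c})=\mu\check Z_\rho\,\rho,\qquad
u_0=\mu^\epsilon Z_u u ,
\end{equation}
together with a renormalization of $\tau_0$ that we shall not need. The counterterm $\delta P$ is a quartic form, and poles are subtracted minimally. A linear change of the parallel momenta replaces $P(\mathbf q)$ by $P(\mathsf M\mathbf q)$ and $u$ by $|\det\mathsf M|\,u$. This is a change of integration variables in each graph, so it commutes with the renormalization to all orders. Forms related in this way are equivalent.

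For $m=2$ the equivalence classes are easily listed. A positive binary quartic is a product of two positive quadratic forms. Diagonalizing these simultaneously and rescaling the axes gives $P\propto q^4(1-\varkappa^2\cos^22\vartheta)$, where $\vartheta$ is the polar angle of $\mathbf q$ and $0\le\varkappa<1$. With $w=\varkappa^2/(2-\varkappa^2)$ this becomes
\begin{equation}\label{Pw}
P(\mathbf q)=\sigma q^4(1-w\cos4\vartheta),\qquad 0\le w<1 .
\end{equation}
Different values of $w$ are inequivalent. Indeed, the classical invariants $\mathcal I$ and $\mathcal J$ of a binary quartic, which acquire factors $(\det\mathsf M)^4$ and $(\det\mathsf M)^6$, satisfy
\begin{equation}
\sqrt{27}\,\mathcal J\,\mathcal I^{-3/2}=(1-9w^2)(1+3w^2)^{-3/2},
\end{equation}
and the right-hand side decreases strictly on $[0,1)$. Thus Eq.~(\ref{Pw}) represents the most general biaxial Lifshitz point. A rotation by $\pi/4$ maps $w$ to $-w$.

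For general $m$, a form with cubic symmetry is a multiple of
\begin{equation}\label{Plam}
P(\mathbf q)=\sum_\alpha q_\alpha^4+\lambda\sum_{\alpha\ne\beta}q_\alpha^2q_\beta^2,
\qquad -\frac1{m-1}<\lambda<\infty ,
\end{equation}
where the second sum runs over ordered pairs. Isotropy means $\lambda=1$, and for $\lambda>1$ the soft directions are the axes. The $m$-axial ANNNI model has the bare value $\lambda=0$. The parameter $\sigma_2/\sigma_1$ of Ref.~\cite{DSZ03} equals $1/\lambda-1$. For $m=2$ one has $w=(\lambda-1)/(\lambda+3)$.

\section{Computation of the Pole Terms and of their Signs}\label{sec:Pert}

\subsection{Pole terms}

Let $r=|\mathbf x_\perp|$, and let $\int_{\mathbf q}$ include a factor $1/2\pi$ for each component of $\mathbf q$. The free propagator at the Lifshitz point is $G=r^{-2+\epsilon}\,\Phi(\mathbf x_\parallel/\sqrt r)$. Its derivative with respect to $\rho_0$ is $-r^{-1+\epsilon}\,\Xi(\mathbf x_\parallel/\sqrt r)$. The residues involve these scaling functions only at $\epsilon=0$, where
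\begin{equation}\label{Phi}
\Phi(\mathbf v)=\int_{\mathbf q}e^{i\mathbf q\cdot\mathbf v}f_0\big(P(\mathbf q)\big),\qquad
\Xi(\mathbf v)=\int_{\mathbf q}e^{i\mathbf q\cdot\mathbf v}\,q^2f_1\big(P(\mathbf q)\big).
\end{equation}
Here $f_0(P)$ is the $D$-dimensional Fourier transform of $(p^2+P)^{-1}$ at unit distance, and
\begin{equation}\label{fk}
f_k(P)\equiv(-\partial_P)^kf_0(P)=\frac{\omega^{-\kappa}K_\kappa(\omega)}{2^k(2\pi)^{D/2}},
\qquad\omega=\sqrt P,\qquad\kappa=k-1+\frac m4 .
\end{equation}

The function $f_0(P(\mathbf q))$ is integrable, smooth for $\mathbf q\neq\mathbf0$, and rapidly decreasing. Its singular part at the origin is a smooth multiple of $P^{1-m/4}$, or of $\ln P$ if $m=4$, and thus has degree $4-m$. Hence $\Phi$ is bounded and $O(v^{-4})$ at infinity. Likewise $\Xi$ is bounded and $O(v^{-2})$. These bounds hold uniformly on compact sets of positive forms, also for derivatives with respect to the coefficients of $P$. Since $m<8$, the following integrals converge absolutely and depend smoothly on $P$:
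\begin{gather}
I=\int d^mv\,\Phi^2,\qquad
Q(\mathbf q)=\frac1{S_DI^2}\int d^mv\,(\mathbf q\cdot\mathbf v)^4\,\Phi^3,\label{Q}\\
j_\phi=\frac1{S_DI^2}\int d^mv\,\Phi^3,\qquad
j_\sigma=\frac1{\sigma S_DI^2}\int d^mv\,v^4\Phi^3,\qquad
j_\rho=\frac1{S_DI^2}\int d^mv\,v^2\Phi^2\Xi .\label{js}
\end{gather}
Here $S_D=2\pi^{D/2}/\Gamma(D/2)$, and $\sigma$ is the average of $P$ over the unit sphere. When $P$ is multiplied by a constant, so is $Q$, while the $j$'s are unchanged. For isotropic $P$ the $j$'s are the integrals of the same name in Ref.~\cite{SD01}.

Following Ref.~\cite{DS00}, we apply $G^l$ to a test function $\varphi$ and substitute $\mathbf x_\parallel=\mathbf v\sqrt r$:
\begin{equation}
(G^l,\varphi)=S_D\int_0^\infty dr\,r^{3-2l+(l-1)\epsilon}\int d^mv\,\Phi^l(\mathbf v)\,\bar\varphi(\mathbf v\sqrt r,r).
\end{equation}
The bar denotes the average over the directions of $\mathbf x_\perp$. For $l=2$ the pole is $1/\epsilon$ times the $r^0$ term of the inner integral. For $l=3$ it is $1/(2\epsilon)$ times the coefficient of $r^2$. In the graph with a $\rho_0$ insertion the radial power is $r^{-2+2\epsilon}$, and the coefficient of $r$ is needed. Taylor expansion of $\varphi$ gives, up to terms of order $\epsilon^0$,
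\begin{align}
G^2&=\frac{S_DI}{\epsilon}\,\delta(\mathbf x),\\
G^3&=\frac{(S_DI)^2}{2\epsilon}\Big[\frac{j_\phi}{2D}\,\triangle_\perp+\frac1{24}\,Q(\nabla_\parallel)\Big]\delta(\mathbf x),\\
\partial_{\rho_0}G^3&=-\frac{(S_DI)^2}{2\epsilon}\,\frac{3j_\rho}{2m}\,\triangle_\parallel\delta(\mathbf x).
\end{align}
Cubic symmetry has been used in the last line only.

The two-loop term of $\Gamma^{(2)}$ is $-\frac{n+2}{18}u_0^2G^3$, and the one-loop graphs of $\Gamma^{(4)}$ have the total weight $\frac{n+8}6$. In terms of
\begin{equation}
g=\frac{n+8}6\,S_DI\,u,\qquad N=\frac{n+2}{(n+8)^2},
\end{equation}
the leading counterterms are therefore
\begin{equation}\label{Zs}
Z_u=1+\frac g\epsilon,\qquad
Z_\phi=1-\frac{Ng^2j_\phi}{(8-m)\,\epsilon},\qquad
\delta P=\frac{Ng^2}{24\,\epsilon}\,Q,\qquad
\check Z_\rho=1+\frac{3Ng^2j_\rho}{2m\,\epsilon}.
\end{equation}
The coupling $g$ is invariant under linear changes of the parallel coordinates.

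\subsection{Positivity of the angular harmonics}\label{sec:pos}

We single out the first two parallel directions and write $\mathbf q=(\sqrt s\cos\vartheta,\sqrt s\sin\vartheta,\mathbf q')$ and $\mathbf v=(y\cos\chi,y\sin\chi,\mathbf v')$. Consider positive forms of the type
\begin{equation}\label{class}
P=(a-b\cos4\vartheta)\,s^2+2\beta(\mathbf q')\,s+\gamma(\mathbf q'),\qquad
0<b<a,\quad\beta\ge0,\quad\beta^2\ge(a+b)\gamma .
\end{equation}
The biaxial forms (\ref{Pw}) with $w>0$ are of this type, with $\beta=\gamma=0$. So are the cubic forms (\ref{Plam}) with $\lambda>1$. For them $a=(\lambda+3)/4$, $b=(\lambda-1)/4$, $\beta=\lambda q'^2$, and $\gamma\le\lambda q'^4$, so that the last condition follows from $a+b<\lambda$.

We shall prove that \emph{for every form (\ref{class}) one has $j_\phi>0$ and}
\begin{equation}\label{Mk}
M_k\equiv\int d^mv\;y^4\cos(4k\chi)\,\Phi^3(\mathbf v)>0,\qquad k=0,1,2,\ldots
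\end{equation}
The proof combines two classical devices: the representation of completely monotone functions as superpositions of Gaussians \cite{Sch38}, and the stability of positive Fourier coefficients under multiplication, familiar from correlation inequalities \cite{Gin70}.

A function $C(s)$ on $(0,\infty)$ is completely monotone if $(-1)^jC^{(j)}\ge0$ for all $j\ge0$. We need two standard facts \cite{Fel71}. By Bernstein's theorem, such functions are precisely the Laplace transforms of positive measures on $[0,\infty)$. Further, $e^{-x\omega(s)}$ is completely monotone for $x>0$ whenever $\omega$ is positive and $\omega'$ is completely monotone.

\emph{Step 1.} Each $f_k$ is a positive superposition of the exponentials $e^{-x\omega}$, $x\ge1$. For $\kappa>-\frac12$ this is the formula \cite{DLMF}
\begin{equation}\label{Kint}
\omega^{-\kappa}K_\kappa(\omega)=\frac{\sqrt\pi}{2^\kappa\,\Gamma(\kappa+\frac12)}\int_1^\infty dx\,(x^2-1)^{\kappa-1/2}e^{-x\omega}.
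\end{equation}
Since $m\ge2$, the only other case is $m=2$, $k=0$, where $f_0=e^{-\omega}/4\pi$.

\emph{Step 2.} Fix $\mathbf q'$ (nonzero if $m\ge3$) and an angle $\psi$. Let $P_\psi(s)=\alpha s^2+2\beta s+\gamma$ with $\alpha=a-b\cos\psi>0$. By (\ref{class}), we can write $P_\psi=\alpha[(s+s_0)^2-\Delta^2]$ with $s_0=\beta/\alpha$ and $0\le\Delta\le s_0$. Therefore
\begin{equation}
\frac{d}{ds}\sqrt{P_\psi}=\sqrt\alpha\,\sum_{j=0}^\infty\binom{2j}{j}\Big(\frac{\Delta}{2(s+s_0)}\Big)^{2j}
\end{equation}
is completely monotone. Together with Step 1 this shows that $f_k(P_\psi(s))$ is completely monotone in $s$ for every $k\geq 0$.

\emph{Step 3.} Expand $f_0(P)=\sum_{k\in\mathbb Z}c_{|k|}(s)\,e^{4ik\vartheta}$. Rodrigues' formula for the Chebyshev polynomials and $k$ integrations by parts (Jacobi's transformation) give
\begin{equation}\label{Jacobi}
c_k(s)=\frac1\pi\int_0^\pi d\psi\,\cos(k\psi)\,f_0(P_\psi)
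=\frac{(bs^2)^k}{\pi\,(2k-1)!!}\int_0^\pi d\psi\,\sin^{2k}\!\psi\;f_k(P_\psi),
\end{equation}
with $(-1)!!=1$. By Step 2 and Bernstein's theorem,
\begin{equation}
c_k(s)=b^ks^{2k}\int d\nu_k(\xi)\,e^{-\xi s},
\end{equation}
where $\nu_k$ is a nonzero positive measure depending on $\mathbf q'$. It has no weight at $\xi=0$, because $f_k(P_\psi)\to0$ as $s\to\infty$.

\emph{Step 4.} The power $s^{2k}$ combines with $e^{4ik\vartheta}$ into the harmonic polynomial $(q_1+iq_2)^{4k}$. Applying $(\partial_{v_1}+i\partial_{v_2})^{4k}$ to a Gaussian, one finds, with $z=y^2/4$,
\begin{equation}\label{Hankel}
\int\frac{dq_1\,dq_2}{(2\pi)^2}\,e^{i(q_1v_1+q_2v_2)}\,s^{2k}e^{4ik\vartheta}e^{-\xi s}
=\frac{z^{2k}\,e^{-z/\xi}}{4\pi\,\xi^{4k+1}}\,e^{4ik\chi}.
\end{equation}
Let $\Psi(y,\chi;\mathbf q')$ be the Fourier transform of $f_0(P)$ with respect to $q_1$ and $q_2$. Since $c_k$ is integrable over the plane, we may integrate under $\int d\nu_k$. This yields
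\begin{equation}\label{Psik}
\Psi=\sum_{k\in\mathbb Z}\Psi_{|k|}(y;\mathbf q')\,e^{4ik\chi},\qquad
\Psi_k=\frac{b^kz^{2k}}{4\pi}\int d\nu_k(\xi)\,\frac{e^{-z/\xi}}{\xi^{4k+1}}>0\quad(y>0).
\end{equation}
The series converges absolutely because $\Psi$ is smooth in $(v_1,v_2)$. A product of three such series again has positive coefficients. For $m=2$, where $\Psi=\Phi$, this proves the claim.

\emph{Step 5.} For $m\ge3$ we insert $\Phi=\int_{\mathbf q'}e^{i\mathbf q'\cdot\mathbf v'}\Psi$ and a factor $e^{-\delta v^2}$ into (\ref{Mk}). All integrals then converge absolutely, and the one over $\mathbf v'$ gives
\begin{equation}
M_k=\lim_{\delta\to0+}\int_{\mathbf q_1',\mathbf q_2',\mathbf q_3'}
\Big(\frac\pi\delta\Big)^{\frac{m-2}2}e^{-|\mathbf q_1'+\mathbf q_2'+\mathbf q_3'|^2/4\delta}
\int_0^\infty dy\,y^5e^{-\delta y^2}\int_0^{2\pi}d\chi\,\cos(4k\chi)\prod_{i=1}^3\Psi(y,\chi;\mathbf q_i').
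\end{equation}
By (\ref{Psik}) the $\chi$ integral is a sum of positive terms, of which we keep only $2\pi\Psi_k\Psi_0\Psi_0$. We substitute $\mathbf q_3'=-\mathbf q_1'-\mathbf q_2'+\sqrt\delta\,\mathbf q''$ and note that $\Psi_0$ is continuous for $\mathbf q'\ne\mathbf0$. Fatou's lemma now gives
\begin{equation}\label{Mbound}
M_k\ge2\pi\int_{\mathbf q_1',\mathbf q_2'}\int_0^\infty dy\,y^5\,
\Psi_k(y;\mathbf q_1')\,\Psi_0(y;\mathbf q_2')\,\Psi_0(y;-\mathbf q_1'-\mathbf q_2')>0 .
\end{equation}
Omitting the weight $y^4$ gives $j_\phi>0$, which completes the proof. The argument for $k=0$ also applies when $b=0$, so $M_0>0$ for isotropic $P$ as well.

\section{Flow Equations and $\epsilon$-Expansion Results}\label{sec:RG}

\subsection{General form of the flow}

Let $\mu\to\mu e^{-t}$, so that $t$ increases toward the infrared. Differentiating (\ref{repar}) at fixed bare parameters and using (\ref{Zs}), we obtain
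\begin{align}
\frac{dg}{dt}&=\epsilon g-g^2+O(g^3),\\
\frac{dP}{dt}&=-\eta_\phi P-\frac{Ng^2}{12}\,Q+O(g^3),\qquad
\eta_\phi=\frac{2Ng^2j_\phi}{8-m},\label{flowP}\\
\frac{d\ln\rho}{dt}&=1-\eta_\phi-\frac{3Ng^2j_\rho}{m}+O(g^3).
\end{align}
The coupling relaxes to $g=\epsilon+O(\epsilon^2)$ at a rate of order $\epsilon$, whereas $P$ changes at a rate of order $\epsilon^2$. By the two-loop flow of $P$ we mean Eq.~(\ref{flowP}) with $g=\epsilon$ and the remainder dropped.

Because $P$ varies slowly, effective exponents can be attached to its running value. Put $\eta_\sigma=d\ln\sigma/dt$ and $1+\eta_\rho=d\ln(\rho/\sqrt\sigma)/dt$. The spherical average of (\ref{flowP}) gives $\eta_\sigma=-\eta_\phi-Ng^2j_\sigma/[4m(m+2)]$. We insert this into the relations \cite{DS00} $\eta_{l2}=\eta_\phi$, $\eta_{l4}=4(\eta_\sigma+\eta_\phi)/(2+\eta_\sigma)$, and $\beta_q=(2+\eta_\sigma)/[4(1+\eta_\rho)]$. Up to terms of order $\epsilon^3$,
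\begin{equation}\label{exps}
\eta_{l2}=\frac{2j_\phi}{8-m}\,N\epsilon^2,\qquad
\eta_{l4}=-\frac{j_\sigma}{2m(m+2)}\,N\epsilon^2,\qquad
\beta_q=\frac12+\Big[\frac{3j_\rho}{2m}-\frac{j_\sigma}{8m(m+2)}\Big]N\epsilon^2 .
\end{equation}
For isotropic $P$ these are the results of Ref.~\cite{DS00}. For other $P$ they would be asymptotic exponents only if the shape of $P$ were stationary. We now examine whether this can happen.

\subsection{Biaxial Lifshitz points}

For the form (\ref{Pw}), Eq.~(\ref{Q}) becomes
\begin{equation}
Q=\frac{\sigma q^4}8\,(3j_\sigma+j_4\cos4\vartheta),\qquad
j_\sigma=\frac{M_0}{\sigma S_3I^2},\qquad j_4\equiv\frac{M_1}{\sigma S_3I^2}.
\end{equation}
Comparing the two harmonics in (\ref{flowP}) gives
\begin{equation}\label{floww}
\frac{dw}{dt}=Ng^2\,w\,\big[R(w)+O(g)\big],\qquad
R(w)=\frac1{96}\Big[3j_\sigma(w)+\frac{j_4(w)}w\Big].
\end{equation}
According to (\ref{Mk}), both terms of $R$ are positive for all $0<w<1$. Appendix~\ref{app:B} turns this into the explicit bound
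\begin{equation}\label{Rbound}
R(w)>\frac4{243\,L(w)^2},\qquad
L(w)=\frac1\pi\int_0^\pi\frac{d\psi}{\sqrt{1-w\cos\psi}},\qquad 0\le w<1 .
\end{equation}

This has two consequences. First, the contribution of each higher loop order to $dw/dt$ is smooth in $w$, and it is odd because of the rotation by $\pi/4$. This is why $w$ factors out of the remainder in (\ref{floww}). On any interval $0\le w\le w_1<1$, the square bracket is therefore positive for small $g$, at whatever order the series is truncated. Hence \emph{the isotropic fixed point is the only fixed point of the $\epsilon$ expansion with $g\ne0$ and a positive limiting form $P$, and it is unstable.} This includes the absence of fixed points at which $w$ is a positive power of $\epsilon$.

Second, $L(w)$ diverges only logarithmically as $w\to1$. Starting from any $w>0$, the two-loop flow thus \emph{reaches the stability boundary $w=1$ at a finite scale} $t_\times$, where
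\begin{equation}
t_\times=\frac1{N\epsilon^2}\int_w^1\frac{dw'}{w'R(w')}
<\frac{243}{4N\epsilon^2}\int_w^1\frac{L(w')^2}{w'}\,dw'<\infty .
\end{equation}
Since every positive binary quartic is equivalent to (\ref{Pw}), statement (ii) of the Introduction is proved.

The harmonics (\ref{Psik}) also give the expansion in $w$ in closed form. With $\Lambda=\ln\frac43$, the results of Appendix~\ref{app:A} yield
\begin{align}
R(w)&=\frac16\Big[1+\Big(243\Lambda-\frac{3353}{48}\Big)w^2+O(w^4)\Big],\label{Rser}\\
\eta_{l2}&=\frac49\,N\epsilon^2\Big[1+\Big(\frac{15}8-\frac{27}4\Lambda\Big)w^2+O(w^4)\Big]+O(\epsilon^3),\label{e2}\\
\eta_{l4}&=-\frac8{27}\,N\epsilon^2\Big[1+\Big(\frac{837}{16}-\frac{729}4\Lambda\Big)w^2+O(w^4)\Big]+O(\epsilon^3),\\
\beta_q&=\frac12+\frac{16}{27}\,N\epsilon^2\Big[1+\Big(\frac{243}{16}\Lambda-\frac{549}{128}\Big)w^2+O(w^4)\Big]+O(\epsilon^3).\label{bq}
\end{align}
The four coefficients of $w^2$ are approximately $0.0526$, $-0.0669$, $-0.1176$, and $0.0801$. By Sec.~\ref{sec:pos}, the $\epsilon^2$ terms of $\eta_{l2}$ and $\eta_{l4}$ keep their signs for all $w<1$.

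The limit $w\to0$ provides two checks. The exponents reduce to those of Refs.~\cite{SG78,DS00}. The anisotropy crossover exponent becomes $\varphi_2=\frac12R(0)N\epsilon^2=N\epsilon^2/12$, in agreement with Eqs.~(53) and (54) of Ref.~\cite{DSZ03}.

\subsection{Cubic anisotropy for $m=3,\ldots,7$}

For the form (\ref{Plam}) one has $Q=A\sum_\alpha q_\alpha^4+3B\sum_{\alpha\ne\beta}q_\alpha^2q_\beta^2$, where
\begin{equation}\label{AB}
A=\frac{\int d^mv\,v_1^4\,\Phi^3}{S_DI^2}=\frac{3M_0+M_1}{8S_DI^2},\qquad
B=\frac{\int d^mv\,v_1^2v_2^2\,\Phi^3}{S_DI^2}=\frac{M_0-M_1}{8S_DI^2}.
\end{equation}
To leading order, Eq.~(\ref{flowP}) gives
\begin{equation}\label{flowlam}
\frac{d\lambda}{dt}=\frac{Ng^2}{12}\,(\lambda A-3B)
=\frac{Ng^2}{96\,S_DI^2}\,\big[3(\lambda-1)M_0+(\lambda+3)M_1\big].
\end{equation}
A nonzero $d\lambda/dt$ cannot be compensated by an infinitesimal change of coordinates, because averaging over the cubic group would reduce that change to a dilatation.

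By (\ref{Mk}), \emph{the right-hand side of (\ref{flowlam}) is positive for every $\lambda>1$.} At $\lambda=1$ it vanishes, as do the higher orders by rotational invariance. Its slope there is strictly positive, since $M_0>0$ and $\partial_\lambda M_1\ge0$. As for $m=2$, it follows that no order of the $\epsilon$ expansion produces an anisotropic fixed point with $\lambda>1$. In Appendix~\ref{app:B} we show that the two-loop flow reaches the boundary $\lambda=\infty$ at a finite $t$. This proves statement (iii). Keeping only the $M_0$ term of the slope also gives the inequality $\varphi_2\ge-\eta_{l4}/4>0$ at order $\epsilon^2$. In Ref.~\cite{DSZ03} the positivity of $\varphi_2$ was found by evaluating the integrals for each $m$.

For $m\ge3$ and $\lambda<1$, the last condition in (\ref{class}) fails, and we have not determined the sign of (\ref{flowlam}) on this whole interval. It is negative just below $\lambda=1$, by the preceding paragraph. It is also negative near $\lambda=0$, because $B>0$ there (Appendix~\ref{app:B}). A two-loop trajectory that starts at the ANNNI value $\lambda=0$ therefore enters the region $\lambda<0$ and cannot return to the isotropic fixed point.

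\section{Concluding remarks}\label{sec:Concl}

We have extended the second-order results of Ref.~\cite{DS00} to space anisotropy of arbitrary strength. For biaxial Lifshitz points this completes the list of fixed points of the $\epsilon$ expansion. A threefold or sixfold rotation axis forces $w=0$, and the exponents of Ref.~\cite{DS00} are then the asymptotic ones. If $w\ne0$, as is generic for a fourfold axis, there is no anisotropic universality class within this expansion to which the system could cross over.

The argument used the $O(n)$ symmetry only through a positive prefactor. Consider any quartic interaction $u_{ijkl}$ whose internal symmetry admits a single bilinear invariant. Then $\frac{n+2}3u^2$ is replaced by $\frac1n\sum u_{ijkl}^2$ in the two-loop term of $\Gamma^{(2)}$, and the direction of the flow of $P$ is unchanged.

The runaway is slow unless $w$ is close to $1$. For $n=1$, naive extrapolation of (\ref{Rser}) to $d=3$ gives $d\ln w/dt\simeq2/81$ at small $w$. One should therefore expect to observe the effective exponents (\ref{e2})--(\ref{bq}) near the microscopic value of $w$. For the biaxial ANNNI model, where $|w|=\frac13$, the $w^2$ terms change the $\epsilon^2$ coefficients by about one percent.

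Two questions remain. For $m\geq3$, our proof does not cover the whole range $\lambda<1$ or general forms of lower symmetry. Moreover, the loop expansion need not be uniform as $P$ becomes degenerate, so our results do not say what happens at the boundary itself. A weakly first-order transition, as contemplated in Ref.~\cite{DSZ03}, is one possibility. Deciding this will presumably require the sixth-order gradient terms.

\appendix

\section{The biaxial scaling functions and their moments}\label{app:A}

Let $m=2$ and $\sigma=1$. Put $\Omega=\sqrt{1-w\cos\psi}$ and $\langle\cdots\rangle=\pi^{-1}\int_0^\pi d\psi\cdots$. Then $f_0=e^{-s\Omega}/4\pi$ and $sf_1=e^{-s\Omega}/(8\pi\Omega)$. We write
\begin{equation}
16\pi^2\,\Phi=F=\sum_{k\ge0}F_k(z)\cos4k\chi,\qquad
32\pi^2\,\Xi=H=\sum_{k\ge0}H_k(z)\cos4k\chi .
\end{equation}
Equations (\ref{Kint}), (\ref{Jacobi}), and (\ref{Hankel}) give $F_0=\langle\Omega^{-1}e^{-z/\Omega}\rangle$, $H_0=\langle\Omega^{-2}e^{-z/\Omega}\rangle$, and, for $k\ge1$,
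\begin{equation}
F_k=\frac{2\,(w/2)^k\,z^{2k}}{(2k-1)!}
\Big\langle\frac{\sin^{2k}\psi}{\Omega^{4k+1}}\int_0^1dx\,x^{2k+1}(1-x^2)^{k-1}e^{-zx/\Omega}\Big\rangle .
\end{equation}
Parseval's identity yields $I=L/(128\pi^3)$ with $L=\langle\Omega^{-1}\rangle$. Let a bar now denote the average over $\chi$, and let all integrals below run over $0<z<\infty$. Then
\begin{equation}\label{jz}
j_\phi=\frac4{L^2}\int\overline{F^3},\qquad
j_\sigma=\frac{64}{L^2}\int z^2\,\overline{F^3},\qquad
j_4=\frac{64}{L^2}\int z^2\,\overline{F^3\cos4\chi},\qquad
j_\rho=\frac8{L^2}\int z\,\overline{F^2H}.
\end{equation}

For small $w$ we need $L=1+\frac3{16}w^2+O(w^4)$ and
\begin{gather}
F_0\simeq e^{-z}\Big[1+\frac{w^2}{16}(3-5z+z^2)\Big],\qquad
F_1\simeq\frac w2\,h+\frac{w^3}{64}\big[3h+z^2(8-z)e^{-z}\big],\qquad
F_2\simeq\frac{w^2}{16}\,h_2,\\
H_0\simeq e^{-z}\Big[1+\frac{w^2}{16}(8-7z+z^2)\Big],\qquad
H_1\simeq\frac w2\,\tilde h ,
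\end{gather}
where
\begin{equation}
h=z^2\!\int_0^1\!dx\,x^3e^{-zx},\qquad
\tilde h=z^2\!\int_0^1\!dx\,x^2e^{-zx},\qquad
h_2=\frac{z^4}2\!\int_0^1\!dx\,(x^5-x^7)e^{-zx}.
\end{equation}
The expression for $H_1$ follows from (\ref{Hankel}) and $(1+s)e^{-s}=s^2\int_1^\infty d\xi\,\xi e^{-\xi s}$. To the required orders,
\begin{gather}
\overline{F^3}\simeq F_0^3+\tfrac32F_0F_1^2,\qquad
\overline{F^2H}\simeq(F_0^2+\tfrac12F_1^2)H_0+F_0F_1H_1,\\
\overline{F^3\cos4\chi}\simeq\tfrac32F_0^2F_1+\tfrac38F_1^3+\tfrac32F_0F_1F_2 .
\end{gather}

Each integrand is a finite sum of terms $z^je^{-cz}$ with $c=0,1,2,3$, and is regular at $z=0$. The negative powers may therefore be integrated term by term with the finite-part rule
\begin{equation}
\int z^{-l-1}e^{-cz}\;\to\;\frac{(-c)^l}{l!}\Big(\sum_{i=1}^l\frac1i-\ln c\Big),
\end{equation}
since the divergent parts and Euler's constant cancel in the sum. One finds
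\begin{gather}
\int e^{-z}h^2=\frac{47}{27}-6\Lambda,\qquad
\int ze^{-z}h^2=18\Lambda-\frac{139}{27},\qquad
\int z^2e^{-z}h^2=\frac{845}{81}-36\Lambda,\\
\int ze^{-z}h\tilde h=\frac72-12\Lambda,\qquad
\int z^2h^3=\frac{379}{486},\qquad
\int z^2e^{-z}hh_2=2160\Lambda-\frac{150982}{243},
\end{gather}
and $\int z^je^{-2z}h=\frac1{27},\frac{11}{162},\frac{73}{486}$ for $j=2,3,4$. Inserting these values into (\ref{jz}) gives, up to relative corrections of order $w^4$,
\begin{align}
j_\phi&=\frac43\Big[1+\Big(\frac{15}8-\frac{27}4\Lambda\Big)w^2\Big],&
j_\sigma&=\frac{128}{27}\Big[1+\Big(\frac{837}{16}-\frac{729}4\Lambda\Big)w^2\Big],\\
j_\rho&=\frac89\Big[1+\Big(2-\frac{27}4\Lambda\Big)w^2\Big],&
j_4&=\frac{16}9\,w\Big[1+\Big(3645\Lambda-\frac{16755}{16}\Big)w^2\Big].
\end{align}
Equations (\ref{Rser})--(\ref{bq}) follow from (\ref{exps}) and (\ref{floww}).

\section{Behavior at strong anisotropy}\label{app:B}

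\emph{The case $m=2$.} Since all $F_k$ are nonnegative, $\overline{F^3}\ge F_0^3$. Using $\Omega\le\sqrt2$ and $\langle\Omega^2\rangle=1$, we have
\begin{equation}
\int z^2e^{-2z}F_0=\Big\langle\frac{2\Omega^2}{(1+2\Omega)^3}\Big\rangle\ge\frac2{(1+2\sqrt2)^3}.
\end{equation}
H\"older's inequality then gives
\begin{equation}
\int z^2F_0^3\ge\frac{\big(\int z^2e^{-2z}F_0\big)^3}{\big(\int z^2e^{-3z}\big)^2}
\ge\frac2{27}\Big(\frac{27}{25+22\sqrt2}\Big)^3>\frac2{243}.
\end{equation}
Hence $j_\sigma>128/(243L^2)$. Together with $R\ge j_\sigma/32$ this proves (\ref{Rbound}).

\emph{The case $m\ge3$, $\lambda\to\infty$.} We normalize the form as $P=\zeta\sum q_\alpha^4+\sum_{\alpha\ne\beta}q_\alpha^2q_\beta^2$ with $\zeta=1/\lambda$. With $M_k$ and $I$ evaluated for this $P$, Eq.~(\ref{flowlam}) becomes
\begin{equation}
\frac{d\zeta}{dt}=-\frac{Ng^2}{96\,S_DI^2}\,\big[3(1-\zeta)M_0+(1+3\zeta)M_1\big].
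\end{equation}
By Parseval's identity, $I$ is a constant times the spherical average of $P^{-m/4}$. At $\zeta=0$ the form vanishes only on the axes, and it does so quadratically in the angular distance $\theta$ from them. Since $\int_0d\theta\,\theta^{m-2-m/2}$ converges for $m>2$, $I$ stays bounded as $\zeta\to0$.

In the same limit $f_0(P)$ increases to a function that is integrable over $(q_1,q_2)$ for every $\mathbf q'\ne\mathbf0$, because $P\ge2sq'^2$. Thus $\Psi_0$ converges to its value at $\zeta=0$. This value is positive by Steps 1--4, in which $\alpha$ now vanishes only at the single point $\psi=0$. Fatou's lemma applied to (\ref{Mbound}) gives $\liminf_{\zeta\to0}M_0>0$. Hence $-d\zeta/dt$ stays bounded away from zero along the two-loop trajectory, and $\zeta=0$ is reached at a finite $t$.

\emph{The case $\lambda=0$.} We use $f_0(P)=\int_0^\infty dx\,W(x)e^{-xP}$ with $W(x)=(4\pi x)^{-D/2}e^{-1/(4x)}$. Let $e_x(v)$ be the one-dimensional Fourier transform of $e^{-xq^4}$. Then $\Phi=\int dx\,W(x)\prod_\alpha e_x(v_\alpha)$, and (\ref{AB}) becomes
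\begin{equation}
S_DI^2B=\int\prod_{i=1}^3dx_i\,W(x_i)\;E_2^2\,E_0^{m-2},\qquad
E_j=\int_{-\infty}^\infty dv\,v^j\,e_{x_1}e_{x_2}e_{x_3}.
\end{equation}
The interchange of integrations is justified by the bound $|e_x(v)|\le Cx^{-1/4}\exp(-|v|x^{-1/4})$, which leads to a bounded $O(v^{-4})$ majorant for $\Phi$. Up to positive factors, $E_0$ is the value at the origin of a convolution of three positive functions, and $E_2$ equals $\int dq\,(e^{-x_1q^4})'\,(e^{-x_2q^4}\!*e^{-x_3q^4})'$. Both functions differentiated here are even and strictly decreasing for $q>0$. Therefore $E_0>0$ and $E_2>0$, so that $B>0$.

\end{document}
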